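\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{\Large\bf Einstein and Dulong--Petit bounds in the quantum thermodynamics of single particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{A relaxing cavity or atom can be assigned a dynamical temperature $dE/dS$, which may be negative or infinite. We prove that the associated heat capacity nevertheless obeys sharp bounds of equilibrium form. For any number of damped modes and every initial state of finite energy, coupled arbitrarily strongly to vacuum reservoirs or weakly to thermal ones, we show that (1) the heat capacity lies between zero and the Dulong--Petit value, which is a quantum Costa inequality for the thermal attenuator; and (2) in a vacuum reservoir it never exceeds the Einstein value at the same dynamical temperature, a bound attained at every positive and negative temperature. During cooling by a thermal reservoir the Einstein bound holds within a factor $e/2$, and without this factor for states diagonal in the photon number. For a single mode we also show that (3) the transition to negative dynamical temperature occurs exactly when the initial photon number exceeds the thermal occupation.}
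\end{abstract}

\maketitle

\noindent{\large\bf Introduction}
\vskip 0.2cm
\noindent
Exactly solvable open systems allow thermodynamic concepts to be tested far from equilibrium. Ali, Huang and Zhang \cite{AHZ} computed the energy $E$ and the von Neumann entropy $S$ of a damped cavity and a two-level atom, and introduced the dynamical temperature $\T=dE/dS$. For selected Fock states of energy $E_0$ and a reservoir at temperature $T_0$, their weak-coupling curves show $\T$ rising to $T_0$ when $kT_0>E_0$. For $kT_0<E_0$, $\T$ is first negative and then passes through infinity. At $T_0=0$ it finally vanishes with $S$, which they interpret as the third law. Later work treated renormalization at strong coupling \cite{HZ,CB} and initial coherence \cite{AC}.

In equilibrium, a temperature is useful because the heat capacity $C=dE/dT$ is positive and vanishes as $T\to0$. For $m$ oscillators of frequency $\omega_s$ it has the Einstein form $mk\,c_E(\beta)$, where
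\begin{equation}
c_E(\beta)=\frac{(\beta/2)^2}{\sinh^2(\beta/2)}\le1,\qquad \beta=\frac{\hbar\omega_s}{kT}.
\end{equation}
Out of equilibrium, $C=dE/d\T$ involves the second derivative of the entropy of an arbitrary state, and neither property is evident.

The strongest related results come from information theory. The entropy is concave in the transmissivity of a pure-loss channel \cite{LG}. For a thermal reservoir the same concavity is equivalent to the decay of entropy production found by Carlen and Maas \cite{CM}. In our language these results give $C\ge0$, but no upper bound. Costa's concavity of the entropy power \cite{Costa} has quantum versions for additive noise without damping \cite{HKV,DPR} and for tracially symmetric semigroups \cite{WZ}. The quantum entropy power inequalities \cite{KS,DMG,DT}, the constrained minimum output entropy theorem \cite{DTG}, and the entropy photon-number inequality, conjectured in Ref.~\cite{GES} and proved in a recent preprint \cite{EPnI}, compare the entropy at two times. They bound its slope rather than its curvature.

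In this paper we obtain sharp bounds on the curvature. They strengthen the concavity theorems of Refs.~\cite{LG,CM} and hold even in the presence of a quantum memory. They turn the weak-coupling observations of Ref.~\cite{AHZ} into theorems, with a corrected transition point. We also show that the direct Costa-type strengthening of the entropy photon-number inequality is false, and find a regime in which it is true.

\vskip 0.5cm
\noindent{\large\bf Results}
\vskip 0.2cm
\noindent{\bf 1.~Formulation of the entropy balance.}
We set $k=\hbar\omega_s=1$ and write $g(y)=(y+1)\ln(y+1)-y\ln y$. Consider $m$ identical modes $a_\nu$. Each is coupled by the Fano--Anderson Hamiltonian to its own reservoir, which is initially thermal and uncorrelated with the system. We allow in addition finitely many undamped spectator modes, which form the memory. The initial state is any state of finite energy. The entropy $S$ refers to all the system modes, and the energy $E$ to the damped ones, whose initial photon numbers are $n_{0\nu}$, with sum $n_0$. The setting of Ref.~\cite{AHZ} is $m=1$ without spectators.

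The exact solution is determined by two Green functions $u(t,t_0)$ and $v=v(t,t)$ \cite{AHZ,ZLXTN}. Put $\lambda=|u|^2$. Up to a phase rotation, the normally ordered characteristic function of the damped modes evolves as
\begin{equation}
\chi(\xi)\longmapsto\chi(\sqrt\lambda\,\xi)\,e^{-v|\xi|^2}.
\label{channel}
\end{equation}
This is a beam splitter of transmissivity $\lambda$ whose other input is thermal, with occupation $v/(1-\lambda)$. We call the resulting state $\rho_\lambda$.

Unless stated otherwise, we assume
\begin{equation}
v=(1-\lambda)N\quad\text{with constant }N\ge0.
\label{line}
\end{equation}
This is exact at $T_0=0$, with $N=0$, for every coupling strength and spectral density. It also holds in the weak-coupling limit at any $T_0$, with $N=1/(e^{1/T_0}-1)$. The state then depends on time only through $\lambda\in[0,1]$, even if $\lambda(t)$ oscillates. With primes denoting $d/d\lambda$,
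\begin{equation}
E=mN+\lambda\Delta,\quad \Delta=n_0-mN,\qquad
\beta=\frac1\T=\frac{S'}{\Delta},\qquad C=\frac{dE}{d\T}=\frac{S'^2}{-S''}.
\end{equation}
We write $0\le C\le B$ to mean that $S$ is concave and $-S''\ge S'^2/B$ almost everywhere.

The derivation in this section also covers finite coupling at $T_0>0$, on any time interval where the dissipation and fluctuation coefficients of the exact master equation satisfy $\gamma>0$ and $\widetilde\gamma\ge0$. There $v$ is a smooth function of $\lambda$, and $N$ denotes the instantaneous occupation $\widetilde\gamma/2\gamma=v-\lambda v'\ge0$. In both cases
\begin{equation}
-\lambda\rho_\lambda'={\cal L}\rho_\lambda,\qquad
{\cal L}=\sum_\nu\big\{(N+1){\cal D}[a_\nu]+N{\cal D}[a_\nu^\dag]\big\},
\label{master}
\end{equation}
where ${\cal D}[V]\rho=V\rho V^\dag-\frac12\{V^\dag V,\rho\}$.

It suffices to treat \emph{regular} initial states $(1-\epsilon)\rho_{\rm f}+\epsilon\tau$. Here $0<\epsilon<1$, $\rho_{\rm f}$ has bounded photon number, and $\tau$ is thermal with one photon per mode. Every finite-energy state is a limit of regular states in trace norm and in energy, and entropy is continuous on sets of bounded energy \cite{Winter}. Thus $S(\lambda)$ is continuous on $[0,1]$ and is the pointwise limit of the regular entropies. Concavity survives the limit, and the derivatives of concave functions converge almost everywhere. By Fatou's lemma, our lower bounds on $-S''$ pass to the limit as distributions, and hence hold almost everywhere.

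For a regular state, $\rho_\lambda\ge\epsilon\tau_\lambda$, where $\tau_\lambda$ is the evolved thermal state. Operator monotonicity of the logarithm gives $0\le-\ln\rho_\lambda\le K(1+\hat n)$, locally uniformly for $\lambda>0$, where $\hat n$ is the total photon number. The characteristic function of $\rho_\lambda$ is a smooth curve of Schwartz functions. Hence $\rho_\lambda$ is differentiable in the trace norm weighted by any power of $1+\hat n$ \cite{KKW}. Positivity of relative entropy gives
\[
S(\lambda_1)-S(\lambda_2)\le-\Tr(\rho_{\lambda_1}-\rho_{\lambda_2})\ln\rho_{\lambda_2}
\]
for either ordering of the two points. Therefore $S$ is locally Lipschitz, and $S'=-\Tr\rho_\lambda'\ln\rho_\lambda$ wherever $S'$ exists.

Write $\rho_\lambda=\sum_ip_i|i\rangle\langle i|$, $a^\nu_{ij}=\langle i|a_\nu|j\rangle$ and $b_{ij}=\ln(p_i/p_j)$. Equation~(\ref{master}) gives
\begin{equation}
\lambda S'=\sum_{\nu,i,j}|a^\nu_{ij}|^2\big[(N+1)p_j-Np_i\big]\,b_{ij}.
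\label{rate}
\end{equation}
The sum converges absolutely, because $|\ln p_j|\le K\langle j|1+\hat n|j\rangle$ and $\langle\hat n^2\rangle<\infty$.

We resolve this rate into a family of Fisher informations. For $0<x<1$ define
\begin{equation}
J_\nu(x,\lambda)=\sum_{i,j}\frac{|a^\nu_{ij}|^2(p_i-p_j)^2}{xp_i+(1-x)p_j},\qquad
f_b(x)=\frac{e^b-1}{1+x(e^b-1)}.
\end{equation}
The commutation relation reads $\sum_{ij}|a^\nu_{ij}|^2(p_i-p_j)=1$. It implies
\begin{equation}
\psi_\nu(x,\lambda)\equiv\frac{1-(N+x)J_\nu}{\lambda}
=\frac1\lambda\sum_{i,j}|a^\nu_{ij}|^2\big[(N+1)p_j-Np_i\big]f_{b_{ij}}(x).
\label{psi}
\end{equation}
Each $f_b$ has constant sign and $\int_0^1f_b\,dx=b$. Thus Eq.~(\ref{rate}) becomes
\begin{equation}
S'=\sum_\nu\int_0^1\psi_\nu\,dx.
\label{deBruijn}
\end{equation}

Each $J_\nu$ satisfies a Stam inequality. The argument is the classical projection argument \cite{Stam,Blachman}. The resolution of entropic metrics into these weights goes back to Lesniewski and Ruskai \cite{LR}, and Beigi and Mehrabi combined it with projections for quantum convolutions \cite{BM}. What matters here is to keep the inequality for each $x$ separately.

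Fix $\nu$ and $x$, and let $\|Z\|^2=(1-x)\Tr\rho Z^\dag Z+x\Tr\rho ZZ^\dag$. By the Cauchy--Schwarz inequality,
\begin{equation}
J(\rho)=\sup_{Z\ \rm bounded}\frac{|\Tr Z^\dag[a,\rho]|^2}{\|Z\|^2}.
\label{dual}
\end{equation}
Summing a geometric series gives $J=1/(\bar N+x)$ for a thermal state $\sigma$ of occupation $\bar N\ge0$. Let $\tilde\rho$ be obtained by mixing $\rho$ with $\sigma$ through beam splitters $U$ of transmissivity $\mu$. In Eq.~(\ref{dual}) for $\tilde\rho$ we may assume $\Tr\tilde\rho Z=0$, since subtracting the mean only lowers the norm. Put
\[
Z_1=\Tr_R[\sigma\,U^\dag ZU],\qquad Z_2=\Tr_S[\rho\,U^\dag ZU].
\]
In the norm defined by $\rho\otimes\sigma$, these are the orthogonal projections of $U^\dag ZU$ onto operators of the system and of the reservoir. They have zero mean and are therefore mutually orthogonal.

Displacing either input displaces the output, with the factors $\sqrt\mu$ and $\sqrt{1-\mu}$ respectively. With $q=|\Tr Z^\dag[a,\tilde\rho]|$, this gives $|\Tr Z_1^\dag[a,\rho]|=\sqrt\mu\,q$ and $|\Tr Z_2^\dag[a_R,\sigma]|=\sqrt{1-\mu}\,q$, where $a_R$ is the mode mixed with $a$. Hence
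\[
\|Z\|^2\ge\|Z_1\|^2+\|Z_2\|^2\ge q^2\Big[\frac{\mu}{J(\rho)}+(1-\mu)(\bar N+x)\Big],
\]
that is,
\begin{equation}
\frac1{J(\tilde\rho)}\ge\frac{\mu}{J(\rho)}+(1-\mu)(\bar N+x).
\label{Stam}
\end{equation}

The evolution from $\lambda_1$ to $\lambda_2<\lambda_1$ is such a beam splitter, with $\mu=\lambda_2/\lambda_1$ and $(1-\mu)\bar N=v(\lambda_2)-\mu v(\lambda_1)$. The last quantity is nonnegative because $(v/\lambda)'=-N/\lambda^2$. Define $r_\nu$ by $1/J_\nu=v+x+\lambda r_\nu$. Then
\begin{equation}
r_\nu(x,\lambda)\ \text{is nonincreasing in }\lambda,\qquad
r_\nu\le n_{0\nu},\qquad
\psi_\nu=\frac{v'+r_\nu}{v+x+\lambda r_\nu}.
\label{r}
\end{equation}
The first statement is Eq.~(\ref{Stam}). The second follows from the Cauchy--Schwarz inequality applied to the commutation relation, which gives $1\le J_\nu(\langle a_\nu^\dag a_\nu\rangle+x)$. The third is Eq.~(\ref{psi}).

Now fix $\lambda_0$ and freeze $r_\nu$ there, by setting
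\[
\ell_\nu(x,\lambda)=v(\lambda)+x+\lambda r_\nu(x,\lambda_0).
\]
This function is positive. For $\lambda\ge\lambda_0$ it is at least $1/J_\nu$, and for $\lambda<\lambda_0$ it equals the right side of Eq.~(\ref{Stam}). Since $\partial\psi/\partial r=(N+x)/(v+x+\lambda r)^2>0$, we have $\psi_\nu\le\partial_\lambda\ln\ell_\nu$ for $\lambda>\lambda_0$, and the reverse for $\lambda<\lambda_0$. We integrate Eq.~(\ref{deBruijn}), exchanging the integrals by means of $\psi_\nu\le1/\lambda$. On both sides of $\lambda_0$ this gives
\begin{equation}
S(\lambda)-S(\lambda_0)\le\sum_\nu\int_0^1\ln\frac{\ell_\nu(x,\lambda)}{\ell_\nu(x,\lambda_0)}\,dx.
\label{compare}
\end{equation}

\vskip 0.2cm
\noindent{\bf 2.~Application to a cavity system.}

\vskip 0.2cm
\noindent{\bf (i).~}{\it Thermodynamic stability and the Dulong--Petit bound.}

\vskip 0.1cm
\noindent{\bf Result 1.} {\it For every initial state of finite energy and every $N\ge0$, the function $e^{S(\lambda)/m}$ is concave on $[0,1]$. In particular,}
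\begin{equation}
0\le C\le m.
\label{DP}
\end{equation}

Under Eq.~(\ref{line}), $\ell_\nu$ is affine in $\lambda$, so the ratio in Eq.~(\ref{compare}) is $1+(\lambda-\lambda_0)\psi_\nu(x,\lambda_0)$. Jensen's inequality in $\nu$ and $x$ gives
\[
e^{S(\lambda)/m}\le e^{S(\lambda_0)/m}\Big[1+\frac{\lambda-\lambda_0}{m}\sum_\nu\int_0^1\psi_\nu(x,\lambda_0)\,dx\Big].
\]
Thus $e^{S/m}$ has a supporting line from above at every interior point, and is concave. This proves Result 1. The constant $m$ is optimal, because thermal initial states have $C=mc_E(\beta)$, which tends to $m$ at high temperature.

The entropy of the spectators is constant, so Result 1 holds equally for the conditional entropy. Comparing $\lambda$ with the endpoints $0$ and $1$ recovers the conditional entropy power inequality \cite{DT} with one thermal input.

We will need a finer form of the bound. The concave function $S$ has a second-order Taylor expansion at almost every $\lambda_0$. At such a point, subtract the linear terms from Eq.~(\ref{compare}), divide by $(\lambda-\lambda_0)^2$, and apply Fatou's lemma to $z-\ln(1+z)\ge0$. For regular states with $\Delta\ne0$ we obtain
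\begin{equation}
-S''\ge\sum_\nu\int_0^1\psi_\nu^2\,dx\ge\frac{\Delta^2}{m}\int_0^1\varphi^2\,dx,\qquad
\varphi=\frac1\Delta\sum_\nu\psi_\nu,\qquad\int_0^1\varphi\,dx=\beta.
\label{curv}
\end{equation}

Result 1 also extends beyond Eq.~(\ref{line}). {\it For one damped mode, at any coupling and any $T_0$, $e^S$ is concave in $E$ on every time interval where $\gamma>0$, $\widetilde\gamma\ge0$, $\dot E\neq0$ and $\dot E\dot N\ge0$.} Indeed, $E=v+\lambda n_0$ and $N'=-\lambda v''$ give $d^2\lambda/dE^2=N'/(\lambda E'^3)\ge0$. By Eq.~(\ref{r}),
\[
\ell=E+x-\lambda(E)\,[n_0-r(x,\lambda_0)]
\]
is then concave in $E$. We bound it by its tangent in Eq.~(\ref{compare}) and apply Jensen's inequality as before. The sign of $E'$ is stable under regular approximation on compact subintervals, so the limit can again be taken.

\vskip 0.2cm
\noindent{\bf (ii).~}{\it The Einstein bound and the third law.}

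\vskip 0.1cm
\noindent{\bf Result 2.} {\it Let $T_0=0$. For every coupling and every initial state of finite energy with $n_0>0$,}
\begin{equation}
C\le m\,c_E(1/\T),\qquad\text{that is,}\qquad
-S''\ge\frac{4n_0^2}{m}\sinh^2\frac{S'}{2n_0}.
\label{Einstein}
\end{equation}
{\it Equality is attained at every finite nonzero $\T$, positive or negative.}

For $N=0$, the weights $|a^\nu_{ij}|^2p_j/(\lambda n_0)$ form a probability distribution over the emission events $j\to i$. Denote its average by an overline. Equation~(\ref{psi}) then says
\begin{equation}
\varphi(x)=\overline{f_b(x)},\qquad\beta=\overline{b}.
\end{equation}
The inverse dynamical temperature is therefore the mean logarithmic population ratio across an emission. For $\beta\ne0$, partial fractions give
\begin{equation}
\int_0^1f_bf_\beta\,dx=(e^\beta-1)z+4\sinh^2(\beta/2)\,\frac{z}{e^z-1},\qquad z=b-\beta.
\end{equation}
We have $\overline z=0$, and $z/(e^z-1)=(z/2)\coth(z/2)-z/2\ge1-z/2$ for all real $z$. Averaging yields
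\[
\int_0^1\varphi f_\beta\,dx\ge4\sinh^2(\beta/2)=\int_0^1f_\beta^2\,dx.
\]
The Cauchy--Schwarz inequality now gives $\int\varphi^2dx\ge4\sinh^2(\beta/2)$, which is trivially true for $\beta=0$ as well. Inserting this in Eq.~(\ref{curv}) proves Eq.~(\ref{Einstein}).

Identical thermal states have $S=mg(\lambda n_0/m)$ and give equality for $\T>0$. Identical two-mode squeezed vacua, each shared with a spectator, have $S=mg((1-\lambda)n_0/m)$ and give equality for $\T<0$.

Equation~(\ref{Einstein}) is a quantitative third law. As $\T\to0$ from either side, $C$ vanishes at least as fast as $m\T^{-2}e^{-1/|\T|}$, uniformly in the initial state and the coupling. The same rate holds for cooling by a thermal reservoir.

\vskip 0.1cm
\noindent{\bf Result 3.} {\it For every $N\ge0$ and every initial state of finite energy with $\Delta>0$,}
\begin{equation}
C\le\frac e2\,m\,c_E(1/\T)\qquad\text{wherever }\T>0.
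\label{cooling}
\end{equation}

By Eq.~(\ref{r}), with $v'=-N$,
\[
\psi_\nu=\frac{r_\nu-N}{N+x+\lambda(r_\nu-N)}\le\frac{r_\nu-N}{N+x}\le\frac{n_{0\nu}-N}{N+x}.
\]
Hence $\varphi\le1/x$. For $\beta\ge1$, put $L=e^{\beta-1}$ and $\varphi_0=\min(L,1/x)$, so that $\int\varphi_0\,dx=\beta$. Then
\[
\int_0^1\varphi_0(\varphi-\varphi_0)\,dx=\int_{1/L}^1(\varphi_0-L)(\varphi-\varphi_0)\,dx\ge0,
\]
because both factors in the last integrand are nonpositive. It follows that
\[
\int_0^1\varphi^2dx\ge\int_0^1\varphi_0^2dx=2e^{\beta-1}-1\ge\frac2e\,4\sinh^2(\beta/2),
\]
where the last step is equivalent to $2-e^{-\beta}\ge e/2$. For $0<\beta<1$ the same final bound follows from $\int\varphi^2dx\ge\beta^2$ and $1/c_E(\beta)\le1/c_E(1)<e/2$. Equation~(\ref{curv}) gives Result 3.

\vskip 0.2cm
\noindent{\bf (iii).~}{\it Number-diagonal states and the entropy photon number.}
The states studied in Ref.~\cite{AHZ} are diagonal in the photon number, and for these the factor $e/2$ can be removed. Let $y_S=g^{-1}(S/m)$ be the entropy photon number. Then $\beta_S=g'(y_S)$ is the inverse temperature of the thermal state with the same entropy.

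\vskip 0.1cm
\noindent{\bf Result 4.} {\it Suppose that there are no spectators and that the initial state has finite energy and is diagonal in the joint number basis. For every $N\ge0$, the function $y_S(\lambda)$ is concave on the interval where $S'>0$. On that interval,}
\begin{equation}
C\le m\,c_E(\beta_S)\le m\,c_E(1/\T).
\label{diag}
\end{equation}

The first inequality is equivalent to $y_S''\le0$, and thermal states saturate both. To prove them, take a regular diagonal state. It satisfies $\epsilon\tau_\lambda\le\rho_\lambda\le K\tau_\lambda$. Ratios of neighbouring populations are therefore bounded, and all series below can be differentiated term by term in $\lambda\in(0,1)$ and $x\in[0,1]$.

For each mode, let $Z$ solve $(1-x)Z\rho+x\rho Z=[a,\rho]$. It equals $a$ multiplied by a bounded function of the occupation numbers. The operator $H=[Z,a^\dag]$ is diagonal, and direct substitution gives
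\[
\langle H\rangle=-J,\qquad\langle[Z,Z^\dag]\rangle=-\partial_xJ.
\]
The expression $J=2\,{\rm Re}\Tr Z^\dag[a,\rho]-\|Z\|^2$ is stationary in $Z$. We differentiate it using $[a,{\cal L}\rho]={\cal L}[a,\rho]+\frac12[a,\rho]$ and the identity
\[
{\cal L}^*(Z^\dag Z)-({\cal L}^*Z^\dag)Z-Z^\dag{\cal L}^*Z=\sum_V[V,Z]^\dag[V,Z],
\]
where $V$ runs over the jump operators. The result is $-\lambda J'=J-\Gamma$, with
\[
\Gamma=\sum_V\Big\langle(1-x)[V,Z]^\dag[V,Z]+x[V,Z^\dag]^\dag[V,Z^\dag]\Big\rangle\ge(N+x)\langle H^2\rangle.
\]
For the inequality we kept only $V=\sqrt N a^\dag$ in the first term and $V=\sqrt{N+1}\,a$ in the second. Equation~(\ref{deBruijn}) and its derivative then give
\begin{equation}
\lambda S'=\sum_\nu\int_0^1\langle1+(N+x)H_\nu\rangle\,dx,\qquad
-\lambda^2S''\ge\sum_\nu\int_0^1\big\langle[1+(N+x)H_\nu]^2\big\rangle dx.
\label{moments}
\end{equation}

The function $F(y)=(y-N)g'(y)$ increases from $0$ to $1$ for $y>N$. Since $0<\lambda S'<m$, there is a unique $y>N$ with $\lambda S'=mF(y)$. Put
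\[
h=\frac{N+x}{y+x},\qquad X_\nu=a_\nu+(y+x)Z_\nu,\qquad Y_\nu=[X_\nu,a_\nu^\dag]=1+(y+x)H_\nu,
\]
and define $G=(y+x)\sum_\nu\langle Y_\nu\rangle$ and $A=\sum_\nu\langle Y_\nu^2\rangle$. The formulas for $\langle H\rangle$ and $\langle[Z,Z^\dag]\rangle$ show that $\partial_xG=\sum_\nu\langle[X_\nu,X_\nu^\dag]\rangle$.

Here the diagonal structure enters. With the other occupations fixed, write $X|n+1\rangle=\zeta_n\sqrt{n+1}\,|n\rangle$, where $\zeta_n$ is real. The eigenvalue of $Y^2-[X,X^\dag]$ on $|n\rangle$ is
\[
[(n+1)\zeta_n-n\zeta_{n-1}]^2-[(n+1)\zeta_n^2-n\zeta_{n-1}^2]=n(n+1)(\zeta_n-\zeta_{n-1})^2\ge0.
\]
Thus $A\ge\max(0,\partial_xG)$.

We have $1+(N+x)H=1-h+hY$, $\int_0^1(1-h)dx=F(y)$ and $\partial_xh=(1-h)/(y+x)$. Equation~(\ref{moments}) therefore becomes
\[
\int_0^1\frac{hG}{y+x}\,dx=0,\qquad
-\lambda^2S''\ge\frac{m(y-N)^2}{y(y+1)}+\int_0^1\big[G\,\partial_x(h^2)+h^2A\big]dx.
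\]
Define $M(x)$ by $M(0)=0$ and $\partial_xM=\partial_x(h^2)-\theta h/(y+x)$, with $\theta>0$ chosen so that $M(1)=0$. This derivative has the sign of $2(y-N)/(y+x)-\theta$, so it changes sign once, from positive to negative. Hence $0\le M\le h^2$, and
\[
\int_0^1G\,\partial_x(h^2)\,dx=\int_0^1G\,\partial_xM\,dx=-\int_0^1M\,\partial_xG\,dx\ge-\int_0^1h^2A\,dx.
\]
We conclude that
\begin{equation}
-\lambda^2S''\ge\frac{m(y-N)^2}{y(y+1)},\qquad\text{that is,}\qquad C\le m\,c_E(g'(y)).
\label{ybound}
\end{equation}

It remains to compare $y$ with $y_S$. Differentiating $\lambda S'=mF(y)$ and using Eq.~(\ref{ybound}) gives $\lambda y'\le y-N$. So $(y-N)/\lambda$ is nonincreasing. Since $S'>0$ on all of $(0,\lambda]$ by concavity,
\[
S(\lambda)-mg(N)=m\int_0^\lambda F(y(s))\frac{ds}{s}
\ge m\int_0^\lambda F\Big(N+\frac s\lambda[y(\lambda)-N]\Big)\frac{ds}{s}=m[g(y(\lambda))-g(N)].
\]
Thus $y\le y_S$. As $c_E$ decreases with $|\beta|$, the first inequality of Eq.~(\ref{diag}) follows. Thermal states maximize entropy at fixed energy, so $\lambda\Delta\ge m(y_S-N)>0$. Therefore $0<\beta=mF(y)/(\lambda\Delta)\le F(y_S)/(y_S-N)=\beta_S$, which gives the second inequality and completes the proof.

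The restriction $S'>0$ cannot be dropped. Take one mode in a Fock state with $n_0\ge1$, and let $N>0$. To first order in $1-\lambda$, the two neighbouring levels acquire the populations $(N+1)n_0(1-\lambda)$ and $N(n_0+1)(1-\lambda)$. Let $w$ be their sum and $\eta>0$ the binary entropy of their relative weights. All remaining levels carry probability and energy $O(w^2)$, and so contribute $O(w^2\ln w)$ to the entropy. Hence $S=g(w)+\eta w+o(w)$. It follows that $y_S>w$ for small $w$, while $y_S/w\to1$. No concave function vanishing at $w=0$ has both properties. {\it The entropy photon number is thus not concave along the thermal attenuator in general, although $e^{S/m}$ always is.}

Dephasing in the number basis commutes with Eq.~(\ref{channel}). For one mode, Result 4 therefore holds for every finite-energy initial state if $S$ is replaced by the energy entropy of Ref.~\cite{AC}.

\vskip 0.2cm
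\noindent{\bf (iv).~}{\it Exact location of the dynamical transition.}
Take one mode without spectators, with finite energy and $\langle a\rangle=0$. A displacement does not change $S$, so for $\langle a\rangle\ne0$ the statements about entropy hold with $n_0$ replaced by $n_0-|\langle a\rangle|^2$. We describe the evolution as $\lambda$ falls from $1$ to $0$, with final energy $E_{\rm eq}=N$.

\vskip 0.1cm
\noindent{\bf Result 5.} {\it If $n_0\le N$, the entropy never decreases. For $n_0<N$, $\T$ is positive and rises monotonically to $T_0$, with $T_0-\T\ge E_{\rm eq}-E$.}

{\it If $n_0>N$, the entropy exceeds its final value at late times, and $1/\T$ rises monotonically to $1/T_0$. For a pure initial state, $1/\T$ changes sign exactly once. Wherever $\T>0$, it satisfies $\T-T_0\ge E-E_{\rm eq}$.}

\vskip 0.1cm
The first sentence also follows from Spohn's inequality \cite{Spohn}. All the assertions follow from Result 1 once we know that
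\begin{equation}
S'(0^+)=\Delta/T_0,
\label{slope}
\end{equation}
where the right side is $+\infty$ for $T_0=0$ and $n_0>0$. Indeed, concavity makes $S'$ monotone, and Eq.~(\ref{DP}) gives $d\T/dE\ge1$, which we integrate from $\lambda=0$. A pure initial state has $S(1)=0$, so for $\Delta>0$ the slope $S'$ must take both signs.

To prove Eq.~(\ref{slope}), first let $N>0$, so that $1/T_0=g'(N)$. The bound $S\le g(N+\lambda\Delta)$ gives $S'(0^+)\le\Delta/T_0$.

For the reverse inequality, put $\lambda_1=N/(N+1)$. By Eq.~(\ref{channel}), $\rho_{\lambda_1}$ is a mixture of coherent states $|\alpha\rangle$, distributed according to a rescaled Husimi function of the initial state. This distribution has mean zero and variance $N+\lambda_1\Delta$. For $\lambda=s\lambda_1$, $\rho_\lambda$ is the corresponding mixture of the states $\sigma_{\sqrt s\alpha}$, where $\sigma_\alpha$ is the thermal state $\sigma$ of occupation $N_s=(1-s)N$ displaced by $\alpha$.

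Condition on $|\alpha|\le R$. Let $P$ be the probability of this event, $W$ the conditional variance, and $\rho^R$ the conditional mixture, displaced to have zero mean. Concavity of entropy gives $S(\lambda)\ge P\,S(\rho^R)+(1-P)g(N_s)$. Wick's theorem gives
\[
\Tr\sigma_\alpha\sigma^{-1}\sigma_{\tilde\alpha}=\exp\Big[\frac{\alpha^*\tilde\alpha}{N_s}+\frac{\alpha\tilde\alpha^*}{N_s+1}\Big].
\]
The displacements in $\rho^R$ are centred and of size $O(\sqrt s)$. Since the relative entropy is bounded by the R\'enyi divergence of order two,
\[
D(\rho^R\|\sigma)\le\ln\Tr(\rho^R)^2\sigma^{-1}=O(s^2).
\]
Thus $S(\rho^R)=g(N_s)+g'(N_s)sW-O(s^2)$, and $\lambda_1S'(0^+)\ge(PW-N)/T_0$. Letting $R\to\infty$ proves Eq.~(\ref{slope}).

For $N=0$, dominated convergence gives, as $\lambda\to0$,
\begin{align*}
\langle1|\rho_\lambda|1\rangle&=\lambda\sum_nn(1-\lambda)^{n-1}\langle n|\rho_1|n\rangle=\lambda n_0+o(\lambda),\\
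\langle1|\rho_\lambda|0\rangle&=\sqrt\lambda\sum_n(1-\lambda)^n\sqrt{n+1}\,\langle n+1|\rho_1|n\rangle=o(\sqrt\lambda).
\end{align*}
Also $\langle0|\rho_\lambda|0\rangle\ge1-\lambda n_0$. By eigenvalue interlacing, the second largest eigenvalue of $\rho_\lambda$ is $\lambda n_0+o(\lambda)$. Its contribution alone gives $S/\lambda\to\infty$, which completes the proof.

In ordinary units, the transition for every pure state with $\langle a\rangle=0$ and $n_0>0$ therefore lies at
\begin{equation}
kT_c=\frac{\hbar\omega_s}{\ln(1+1/n_0)},\qquad E_0<kT_c<E_0+\tfrac12\hbar\omega_s.
\end{equation}
For the state $n_0=5$ of Ref.~\cite{AHZ}, $kT_c\approx5.48\,\hbar\omega_s$. Negative temperatures thus persist in a window above the boundary $kT_0=E_0$ proposed there.

\vskip 0.2cm
\noindent{\bf 3.~Application to two-level atomic systems.}
Consider $m$ identical atoms, each coupled in the rotating-wave approximation to its own vacuum reservoir. The exact evolution is amplitude damping with survival probability $\lambda=|u|^2$ \cite{Garraway}. This is Eq.~(\ref{channel}) with $v=0$, restricted to states with at most one photon per mode. {\it The Einstein bound (\ref{Einstein}) therefore holds for arbitrarily entangled atoms at any coupling.} For one excited atom, $\beta=\ln[(1-\lambda)/\lambda]$ and $C=c_E(\beta)\tanh^2(\beta/2)$. The bound is then asymptotically attained both as the decay begins and as it ends.

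For a pure initial state, exchanging the outputs of the beam splitter gives $S(\lambda)=S(1-\lambda)$, so the entropy is maximal at $\lambda=1/2$ \cite{LG}. Memory effects can restore a negative temperature only by bringing $|u|^2$ back above $1/2$. For the Lorentzian reservoir of Ref.~\cite{AHZ}, with width $\Lambda$ and strength $\gamma_0>\Lambda/2$, the revivals of $|u|^2$ have heights $e^{-2\pi j\Lambda/\Omega}$, where $j=1,2,\dots$ and $\Omega=\sqrt{2\gamma_0\Lambda-\Lambda^2}$. A second negative-temperature stage thus requires $\Omega/\Lambda>2\pi/\ln2$, for any number of atoms. The strong-coupling example of Ref.~\cite{AHZ} has $\Omega/\Lambda=3$ and lies below this threshold.

\vskip 0.5cm
\noindent{\large\bf Conclusions and outlook}
\vskip 0.2cm
\noindent
The dynamical temperature of a damped mode obeys an equation of state that is tightly constrained for all initial states. Under Eq.~(\ref{line}), its heat capacity is nonnegative and at most the Dulong--Petit value. In a vacuum reservoir it is at most the Einstein value, at any coupling and for either sign of the temperature. Both bounds are optimal. Together with the limiting slope of the entropy, they fix the boundary of the negative-temperature regime and allow only one change of sign during monotone relaxation.

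Two limitations remain. At finite coupling and $T_0>0$, we have proved stability only for one damped mode and under the conditions stated in Sec.~2(i). For cooling by a thermal reservoir, we do not know the best constant in Eq.~(\ref{cooling}), or whether Result 4 extends to states with number coherence. The bounds for Fock states involve only photon-number distributions, so they could be tested by number-resolved measurements on a decaying cavity.

\begin{thebibliography}{99}
\bibitem{AHZ} M.~M.~Ali, W.-M.~Huang and W.-M.~Zhang, Quantum thermodynamics of single particle systems, arXiv:1803.04658.
\bibitem{HZ} W.-M.~Huang and W.-M.~Zhang, Nonperturbative renormalization of quantum thermodynamics from weak to strong couplings, arXiv:2205.08114.
\bibitem{CB} A.~Colla and H.-P.~Breuer, Thermodynamic roles of quantum environments: from heat baths to work reservoirs, arXiv:2408.00649.
\bibitem{AC} M.~M.~Ali and P.-W.~Chen, Thermodynamics beyond equilibrium in coherent quantum systems, arXiv:2602.09074.
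\bibitem{LG} N.~Lupu-Gladstein, A.~Hertz, K.~Heshami and A.~Z.~Goldberg, Entanglement, loss, and quantumness: when balanced beam splitters are best, arXiv:2411.03423.
\bibitem{CM} E.~A.~Carlen and J.~Maas, Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance, arXiv:1609.01254.
\bibitem{Costa} M.~H.~M.~Costa, IEEE Trans.\ Inf.\ Theory {\bf 31}, 751 (1985).
\bibitem{HKV} S.~Huber, R.~K\"onig and A.~Vershynina, Geometric inequalities from phase space translations, arXiv:1606.08603.
\bibitem{DPR} N.~Datta, Y.~Pautrat and C.~Rouz\'e, Contractivity properties of a quantum diffusion semigroup, arXiv:1607.04242.
\bibitem{WZ} M.~Wirth and H.~Zhang, Curvature-dimension conditions for symmetric quantum Markov semigroups, arXiv:2105.08303.
\bibitem{KS} R.~K\"onig and G.~Smith, The entropy power inequality for quantum systems, arXiv:1205.3409.
\bibitem{DMG} G.~De Palma, A.~Mari and V.~Giovannetti, A generalization of the entropy power inequality to bosonic quantum systems, arXiv:1402.0404.
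\bibitem{DT} G.~De Palma and D.~Trevisan, The conditional entropy power inequality for bosonic quantum systems, arXiv:1706.00440.
\bibitem{DTG} G.~De Palma, D.~Trevisan and V.~Giovannetti, Gaussian states minimize the output entropy of one-mode quantum Gaussian channels, arXiv:1610.09970.
\bibitem{GES} S.~Guha, B.~I.~Erkmen and J.~H.~Shapiro, The entropy photon-number inequality and its consequences, arXiv:0710.5666.
\bibitem{EPnI} OpenAI, The entropy photon-number inequality, preprint, 24 September 2026, github.com/openai/math.
\bibitem{ZLXTN} W.-M.~Zhang, P.-Y.~Lo, H.-N.~Xiong, M.~W.-Y.~Tu and F.~Nori, Phys.\ Rev.\ Lett.\ {\bf 109}, 170402 (2012).
\bibitem{Winter} A.~Winter, Commun.\ Math.\ Phys.\ {\bf 347}, 291 (2016).
\bibitem{KKW} M.~Keyl, J.~Kiukas and R.~F.~Werner, Schwartz operators, Rev.\ Math.\ Phys.\ {\bf 28}, 1630001 (2016).
\bibitem{Stam} A.~J.~Stam, Inf.\ Control {\bf 2}, 101 (1959).
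\bibitem{Blachman} N.~M.~Blachman, IEEE Trans.\ Inf.\ Theory {\bf 11}, 267 (1965).
\bibitem{LR} A.~Lesniewski and M.~B.~Ruskai, J.\ Math.\ Phys.\ {\bf 40}, 5702 (1999).
\bibitem{BM} S.~Beigi and H.~Mehrabi, Monotonicity of the von Neumann entropy under quantum convolution (2025).
\bibitem{Spohn} H.~Spohn, J.\ Math.\ Phys.\ {\bf 19}, 1227 (1978).
\bibitem{Garraway} B.~M.~Garraway, Phys.\ Rev.\ A {\bf 55}, 2290 (1997).
\end{thebibliography}

\end{document}
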